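\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{axiom}[proposition]{Axiom}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\relcat}{relcat}
\DeclareMathOperator{\Pushcat}{Pushcat}
\DeclareMathOperator{\Relcat}{Relcat}
\DeclareMathOperator{\cat}{cat}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Strong relative category by successive joins]{From sectional category to strong relative category by successive joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doeraene and El Haouari proved that the sectional, relative, pushout and strong relative categories of a map lie within one of each other, in any closed model category satisfying the Cube axiom.

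We give a simpler proof in the same generality. If $A\to X$ has sectional category $n$, then $X$ is glued from $n+1$ pieces which lift to $A$. The joins of $A$ with the partial unions of these pieces already form the required decomposition. No dominating object has to be built and then corrected, and the invariance of the bounds under pullbacks and pushouts is not needed.

When $A$ is a point, the same construction gives Cornea's bound on cone length, with explicit cones.
\end{abstract}

\maketitle

The purpose of this note is to give a short proof of the inequalities
$$\secat(\iota)\leq\relcat(\iota)\leq\Pushcat(\iota)\leq\Relcat(\iota)\leq\secat(\iota)+1$$
for a map $\iota\colon A\to X$. They are the main theorem of J.-P.~Doeraene and M.~El Haouari \cite[Theorem 18]{DH13}, and they extend F.~Takens' comparison of category with strong category \cite{Tak70}. The substance is in the last one.

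The proof in \cite{DH13}, the only one we know in this generality, has four stages. The Ganea map $A\to G_n$ is shown to have a decomposition of length $n$. Decompositions are shown to pass to homotopy pullbacks, and then to homotopy pushouts. This produces a decomposition of an auxiliary object dominating $X$, and a last attachment, of a different kind, turns that object into $X$.

In the first section, we replace these stages by one induction which ends at $X$ itself. The picture to keep in mind is a fibration $A\to X$ with sections over $n+1$ pieces of $X$. Collapse the fibres over the first piece, then over the second, and so on. Each collapse costs one attachment, because of the section, and after the last one $A$ has become $X$. Lemmas \ref{split} and \ref{glue} make this precise, with one diagram each, and Theorem \ref{main} follows. In the second section, on which the proof does not depend, we read off the attached objects when $A$ is a point, and obtain a theorem of O.~Cornea \cite{Cor94}.

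Several ingredients are known. Cutting $X$ into pieces by means of a section of an iterated join goes back to A.S.~Schwarz \cite{Sva66}, and is done with the Cube axiom in \cite{DH13}. For spaces, a homotopy pushout of the kind found in Lemma \ref{glue} is given by H.J.~Marcum \cite[Theorem 1.3]{Mar80}. Our argument for the three easy inequalities is that of \cite{DH13}. What we believe to be new is the use of the splitting of this pushout, and the resulting decomposition by joins.

Throughout, $\cM$ is a closed model category, pointed or not, which satisfies the Cube axiom. \emph{All pushouts and pullbacks are homotopy pushouts and homotopy pullbacks}, and diagrams come with compatible homotopies. Besides the axiom, we use only the pasting of such squares and the fact that pushouts commute with each other. These tools are stated in the appendix. No result of \cite{DH13} is assumed.

\section{Sectional category and its variants}

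We fix a map $\iota\colon A\to X$ of $\cM$. The four invariants below are those of \cite[Definitions 2, 3 and 8]{DH13}. Each is infinite if no integer has the required property.

\subsection{Joins and the Ganea construction}

\begin{definition}\label{join}
For an object $Y$ over $X$, put $A_Y=A\times_XY$. The \emph{join} of $A$ and $Y$ is the object $J(Y)$ over $X$ given by the pushout of the two projections:
$$\xymatrix{
A_Y\ar[r]\ar[d]&Y\ar[d]\\
A\ar[r]_-{j_Y}&J(Y)
}$$
\end{definition}

For $Y=X$ the left map is an equivalence. Hence $J(X)\simeq X$, and this identifies $j_X$ with $\iota$.

\begin{definition}\label{ganea}
The \emph{Ganea maps} $g_i\colon G_i\to X$ are defined by $g_0=\iota$ and $G_{i+1}=J(G_i)$. We put $F_i=A\times_XG_i$, so that $G_{i+1}$ is the pushout of $A\leftarrow F_i\to G_i$. The maps $\alpha_i\colon A\to G_i$ are $\alpha_0=\id_A$ and $\alpha_{i+1}=j_{G_i}$.

The \emph{sectional category} $\secat(\iota)$ is the smallest $n$ for which some $\sigma\colon X\to G_n$ satisfies $g_n\circ\sigma\simeq\id_X$. The \emph{relative category} $\relcat(\iota)$ is the smallest $n$ for which $\sigma$ can be chosen to satisfy $\sigma\circ\iota\simeq\alpha_n$ as well.
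\end{definition}

\subsection{Pushout category}

In this subsection we recall the pushout category and check that it bounds the relative category.

\begin{definition}\label{step}
A \emph{step} from $b\colon A\to B$ to $c\colon A\to C$ is a pushout
$$\xymatrix{
Z\ar[r]^\rho\ar[d]_\tau&A\ar[d]^c\\
B\ar[r]_\chi&C
}$$
with $\chi\circ b\simeq c$. The \emph{pushout category} $\Pushcat(\iota)$ is the smallest $n$ for which there are maps $\iota_i\colon A\to X_i$ ($0\leq i\leq n$) and steps from $\iota_i$ to $\iota_{i+1}$ ($0\leq i<n$), where $\iota_0$ is an equivalence, $X_n=X$ and $\iota_n\simeq\iota$.
\end{definition}

\begin{proposition}\label{easy}
We have $\relcat(\iota)\leq\Pushcat(\iota)$.
\end{proposition}

\begin{proof}
Take $n$ steps as above, $X_{i+1}$ being the pushout of $A\leftarrow Z_i\to X_i$. Let $\xi_i$ be the composite $X_i\to\dots\to X_n=X$, so that $\xi_i\circ\iota_i\simeq\iota$. We construct maps $\lambda_i\colon X_i\to G_i$ with
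$$g_i\circ\lambda_i\simeq\xi_i\quad\text{and}\quad\lambda_i\circ\iota_i\simeq\alpha_i.$$
Let $\lambda_0$ be a homotopy inverse of $\iota_0$. Given $\lambda_i$, regard the next step as a square over $X$ by means of $\xi_{i+1}$. Then $Z_i\to A$ and $Z_i\to X_i\to G_i$ are maps over $X$, so they induce the middle arrow of a diagram over $X$:
$$\xymatrix{
A\ar@{=}[d]&Z_i\ar[l]\ar[r]\ar[d]&X_i\ar[d]^{\lambda_i}\\
A&F_i\ar[l]\ar[r]&G_i
}$$
The induced map $\lambda_{i+1}$ between the pushouts of the rows lies over $X$ and under $A$, as required. Finally take $\sigma=\lambda_n$.
\end{proof}

\subsection{Strong relative category of a join}

This subsection contains the heart of the proof. Its outcome is Proposition \ref{joins}, a bound for the strong relative category of the maps $j_Y$.

\begin{definition}\label{strong}
A step as in Definition \ref{step} is \emph{split} if there is a map $e\colon A\to Z$ with $\rho\circ e\simeq\id_A$ and $\tau\circ e\simeq b$. The \emph{strong relative category} $\Relcat(\iota)$ is defined like $\Pushcat(\iota)$, using only split steps.
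\end{definition}

Any pushout with such a map $e$ is a step, the required homotopy being the composite
$$\chi\circ b\simeq\chi\circ\tau\circ e\simeq c\circ\rho\circ e\simeq c.$$
With this choice the homotopies are compatible, as \cite{DH13} requires. Note also that $\Relcat$ does not change when a map is replaced by a homotopic one, or is followed by an equivalence.

The upper right corner of a split step is $A$. The first lemma allows us to put any object mapping to $A$ in its place.

\begin{lemma}\label{split}
Let $b\colon A\to B$ be a map, and consider a pushout
$$\xymatrix{
Z\ar[r]^q\ar[d]_t&U\ar[d]\\
B\ar[r]_\chi&C
}$$
Suppose that there are maps $s\colon U\to Z$ and $u\colon U\to A$ with $q\circ s\simeq\id_U$ and $t\circ s\simeq b\circ u$. Then $\Relcat(\chi\circ b)\leq\Relcat(b)+1$.
\end{lemma}

\begin{proof}
Let $Z'$ be the pushout of $s$ and $u$, and let $\tau\colon Z'\to B$ be induced by $t$ and $b$. Form two more pushouts on the right:
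$$\xymatrix{
U\ar[r]^s\ar[d]_u&Z\ar[r]^q\ar[d]&U\ar[d]\\
A\ar[r]^e\ar[rd]_b&Z'\ar[r]^\rho\ar[d]^\tau&A'\ar[d]\\
&B\ar[r]&C'
}$$
The upper rectangle is a pushout and $q\circ s$ is an equivalence, so we may take $A'=A$ and $\rho\circ e\simeq\id_A$. The right rectangle is a pushout of $q$ and $t$, so we may take $B\to C'$ to be $\chi$. The lower square is then a split step from $b$ to $\chi\circ b$.
\end{proof}

\begin{lemma}\label{glue}
Let $Y$ be the pushout of a diagram $V\leftarrow W\to U$ over $X$, and suppose that there is a map $u\colon U\to A$ over $X$. Then $\Relcat(j_Y)\leq\Relcat(j_V)+1$.
\end{lemma}

\begin{proof}
Pulling back along $\iota$ the square with corners $W$, $V$, $U$, $X$ gives a cube. Three of its faces and one degenerate square form the diagram
$$\xymatrix{
A&A_V\ar[l]\ar[r]&V\\
A_U\ar[u]\ar@{=}[d]&A_W\ar[l]\ar[r]\ar[u]\ar[d]&W\ar[u]\ar[d]\\
A_U&A_U\ar@{=}[l]\ar[r]&U
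}$$
The pushouts of the columns form $A\leftarrow A_Y\to Y$, where the Cube axiom is used for the middle column. The pushouts of the rows form $J(V)\leftarrow Z\to U$, which defines $Z$. By the Interchange lemma \ref{interchange}, we get a pushout
$$\xymatrix{
Z\ar[r]^q\ar[d]_t&U\ar[d]\\
J(V)\ar[r]_\chi&J(Y)
}$$
with $\chi\circ j_V\simeq j_Y$.

The left column shows that, on $A_U$, the map $q$ is the projection to $U$, and $t$ is the projection to $A$ followed by $j_V$. So the composite
$$s\colon U\xrightarrow{(u,\id_U)}A_U\longrightarrow Z$$
satisfies $q\circ s\simeq\id_U$ and $t\circ s\simeq j_V\circ u$. Apply Lemma \ref{split} with $b=j_V$.
\end{proof}

\begin{proposition}\label{joins}
If there is a map $Y\to G_n$ over $X$, then $\Relcat(j_Y)\leq n+1$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ we are given $u\colon Y\to A$ over $X$. Apply Lemma \ref{split} to the square of Definition \ref{join}, with $b=\id_A$ and $s=(u,\id_Y)$.

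For $n>0$, pull back along $Y\to G_n$ the square which presents $G_n$ as the pushout of $G_{n-1}\leftarrow F_{n-1}\to A$. By the Cube axiom, $Y$ is the pushout of a diagram $V\leftarrow W\to U$, with maps $V\to G_{n-1}$ and $U\to A$ over $X$. Lemma \ref{glue} and the induction hypothesis give $\Relcat(j_Y)\leq\Relcat(j_V)+1\leq n+1$.
\end{proof}

\subsection{Comparison of the four invariants}

\begin{theorem}[Doeraene and El Haouari]\label{main}
Every map $\iota\colon A\to X$ of $\cM$ satisfies
$$\secat(\iota)\leq\relcat(\iota)\leq\Pushcat(\iota)\leq\Relcat(\iota)\leq\secat(\iota)+1.$$
\end{theorem}

\begin{proof}
The first and third inequalities hold by definition, and the second is Proposition \ref{easy}. For the last, we may suppose that $n=\secat(\iota)$ is finite. A homotopy section of $g_n$ gives a map $X\to G_n$ over $X$. Hence $\Relcat(\iota)=\Relcat(j_X)\leq n+1$ by Proposition \ref{joins}.
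\end{proof}

Applied to the diagonal $X\to X\times X$, this is the comparison made in \cite{DH13} between M.~Farber's topological complexity \cite{Far03} and its relative, pushout and strong forms.

\section{Cone length}

We now suppose that $\cM$ has a zero object $\ast$, and take $A=\ast$. Then $\secat(\iota)$ is the Lusternik--Schnirelmann category $\cat(X)$, the object $F_i$ is the homotopy fibre of $g_i$, and a step is a homotopy cofibration sequence $Z\to B\to C$. We identify the objects $Z$ produced by the proof above. Write $F\rtimes U$ for the homotopy cofibre of the inclusion $U\to F\times U$.

\begin{proposition}\label{cones}
If $g_n$ has a homotopy section, then there are homotopy cofibration sequences
$$F_i\rtimes\Omega F_n\longrightarrow X_i\longrightarrow X_{i+1}\qquad(0\leq i\leq n)$$
with $X_0=\ast$ and $X_{n+1}\simeq X$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the section and $U$ its homotopy fibre. Since $g_n\circ\sigma\simeq\id_X$, the pullback of $\sigma$ along $F_n\to G_n$ is $\ast\to F_n$. Hence $U\simeq\Omega F_n$.

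Started from $\sigma$, the induction of Proposition \ref{joins} runs through the objects $Y_i=X\times_{G_n}G_i$ and gives $X_{i+1}=J(Y_i)$. By the Prism lemma \ref{prism}, each map $Y_i\to G_i$ has homotopy fibre $U$. Thus $Y_0=U$ and, for $i>0$, the object $Y_i$ is the pushout of $Y_{i-1}\leftarrow W\to U$, where
$$W=F_{i-1}\times_AU\simeq G_{i-1}\times_XU$$
and $W\to U$ is the projection. The middle row $A_U\leftarrow A_W\to W$ in the proof of Lemma \ref{glue} is therefore the pullback of $A\leftarrow F_{i-1}\to G_{i-1}$ along $U\to X$. The Cube axiom gives
$$Z\simeq G_i\times_XU,\qquad s\simeq(\alpha_i\circ u,\id_U).$$
These formulas also describe the step $i=0$, where $Z=A_U$.

It follows that $s$ is the pullback along $u\colon U\to A$ of a section of $F_i\to A$. As $A=\ast$, this is the inclusion $U\to F_i\times U$. So the object $Z'$ attached in Lemma \ref{split} is $F_i\rtimes U$.
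\end{proof}

For spaces we recover the following refinement of Takens' theorem.

\begin{corollary}[Cornea \cite{Cor94}]
Let $X$ be a connected pointed CW-complex with $\cat(X)=n$. Then there are homotopy cofibration sequences $\Sigma^iK_i\to X_i\to X_{i+1}$, for $0\leq i\leq n$, with $X_0=\ast$ and $X_{n+1}\simeq X$.
\end{corollary}

\begin{proof}
By T.~Ganea's theorem \cite{Gan65}, $F_i$ is equivalent to the join of $i+1$ copies of $\Omega X$, that is, to $\Sigma^i(\Omega X)^{\wedge(i+1)}$. Since $F\rtimes U\simeq F\wedge U_+$, Proposition \ref{cones} gives the result with $K_i=(\Omega X)^{\wedge(i+1)}\wedge(\Omega F_n)_+$.
\end{proof}

\appendix
\section{Tools}

To fix the meaning of `compatible homotopies', we read every diagram in the $\infty$-category obtained from $\cM$ by inverting its weak equivalences. The pushouts and pullbacks of this $\infty$-category are the homotopy pushouts and homotopy pullbacks of $\cM$; see \cite[Section 7.5]{Cis19}. This convention also takes care of fibrant and cofibrant replacements.

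An \emph{object over $X$} is an object together with a map to $X$. A \emph{map over $X$} includes a homotopy making the triangle commute. Products of objects over $X$ are pullbacks over $X$, and their pushouts are computed by forgetting $X$.

The following hypothesis on $\cM$ is the one made in \cite{DH13}. For topological spaces it is a theorem of M.~Mather \cite[Theorem 25]{Mat76}.

\begin{axiom}[Cube axiom]\label{cube}
A cube whose bottom face is a pushout, and whose four vertical faces are pullbacks, has a pushout as its top face.
\end{axiom}

In other words, a pushout square with last corner $Y$ remains a pushout when it is pulled back along any map $Y'\to Y$. The proof of Theorem \ref{main} uses this for the maps $A_Y\to Y$ (Lemma \ref{glue}) and $Y\to G_n$ (Proposition \ref{joins}).

The two remaining facts are standard and do not depend on the axiom; see \cite[Lemmas 4.4.2.1 and 5.5.2.3]{Lur09}.

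\begin{lemma}[Prism lemma]\label{prism}
Consider a diagram
$$\xymatrix@R=1.5pc{
\bullet\ar[r]\ar[d]&\bullet\ar[r]\ar[d]&\bullet\ar[d]\\
\bullet\ar[r]&\bullet\ar[r]&\bullet
}$$
When the left square is a pushout, the right square is a pushout exactly if the rectangle is one. When the right square is a pullback, the left square is a pullback exactly if the rectangle is one.
\end{lemma}

\begin{lemma}[Interchange lemma]\label{interchange}
Consider a $3\times3$ diagram whose rows and columns all have the shape $\bullet\leftarrow\bullet\to\bullet$. The pushout of the pushouts of its rows and the pushout of the pushouts of its columns are both the homotopy colimit of the whole diagram. In particular they are equivalent, compatibly with the maps from the nine entries.
\end{lemma}

\end{document}
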